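# Odd azimuthal harmonics in proton–nucleus collisions from the exact average over a finite-width target

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multigluon production by a dilute projectile on a dense target of finite longitudinal width in the Color Glass Condensate. Existing calculations factorize the target average into dipoles through the Area Enhancement model and take those dipoles to be Gaussian. We dispense with both assumptions. The spectrum of any number of gluons obeys a closed evolution equation, which has six color channels for two gluons. We solve it for the correlated two-gluon yield at leading order in $1/N_c^2$, to all orders in the width and with the complete emission vertex. At finite $N_c$ we obtain the leading term of the odd part of the spectrum. For its double collinear logarithm, and a Golec-Biernat–Wüsthoff target, we evaluate every momentum-weighted odd harmonic in closed form and show that it is positive. In this limit and for $N_c=3$, the triangular correlator is $2.41$ times the Area Enhancement result and the directed one is $0.67$ times it.

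## 1 Introduction

Particles produced in proton–nucleus ($pA$) collisions are correlated in azimuth over long ranges in rapidity. The Color Glass Condensate (CGC) [1] allows one to calculate how much of this correlation precedes any final-state interaction [2]. At leading order in the projectile density and in the eikonal approximation, however, the gluon yield is even in transverse momentum in each event. Odd harmonics therefore need a further ingredient, such as saturation corrections in the projectile [3].

Another such ingredient is the finite width of the target, one of the sub-eikonal effects now under active study [4, 5]. It was first shown to generate odd harmonics for a dilute target [6]. Agostini, Altinoluk, Armesto, Dominguez and Milhano [7] extended the calculation to a dense target and found an asymmetry between the near and away sides. The harmonics were then computed numerically at second order in the width [8].

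Both dense-target works use the Golec-Biernat–Wüsthoff (GBW) dipole [9] and the Area Enhancement (AE) model [10], which replaces a multipole by a sum of products of dipoles. The accuracy of this replacement has been examined in the eikonal limit [11]. Ref. [8] left open its accuracy at finite width.

Some of the tools needed to settle this question exist.

- In the eikonal limit, the two-gluon target average is known at large $N_c$ [12], and unfactorized correlations of collinear partons were studied in [13].
- In jet quenching, medium averages are converted into Schrödinger equations [14]. These become triangular at large $N_c$ [15], and have been solved numerically at finite $N_c$ for a single splitting [16].
- The four-gluon color matrix is known [17, 18], and color transitions have been treated as a perturbation in $1/N_c$ [19]. Ref. [18] notes that no closed-form solution of the resulting matrix oscillator was known.

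The aim of this work is to carry out the target average of [7] without the AE model. The observation that gives closed forms at finite $N_c$ is that a given momentum moment, at a given order in the width, involves only finitely many color transitions. The matrix oscillator then never has to be diagonalized.

The paper is arranged as follows. Sec. 2 sets up the amplitude and Sec. 3 performs the target average. In Sec. 4 we solve for the double inclusive spectrum. In Sec. 5 we compute the odd harmonics and compare them with the AE model. Sec. 6 contains our conclusions, and technical steps are collected in three appendices.

## 2 Summary of the theoretical framework

The physical setting is that of [7]. The projectile charge $\rho_p$ is kept to first order in each amplitude, the gauge is $A^+=0$, and the target is a field $A^-(x^+,\mathbf x)$ supported on $0<x^+<L^+$. We take $N_c\ge3$, measure transverse lengths in units of $2/Q_s$, and define

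$$
\tau=\frac{x^+}{L^+},\qquad \epsilon=\frac{Q_s^2L^+}{2k^+},\qquad \kappa=\frac{\epsilon}{2},\qquad D=N_c^2-1 . \tag{2.1}
$$

Here $\epsilon$ is the real non-eikonal parameter of [8].

The production amplitude [20, 4, 7] sums emissions before, inside and after the target. After an integration by parts in the second of these, it equals $2g\,\boldsymbol\varepsilon^*_\lambda\cdot\mathbf f(\mathbf k)$ up to a phase, where

$$
\begin{aligned}
\mathbf f(\mathbf k)&=\boldsymbol\phi(1,\mathbf k)-\frac{i\mathbf k}{\mathbf k^2}\,\rho(1,\mathbf k),\qquad \rho(\tau)=U(\tau,0)\rho_p ,\\
\boldsymbol\phi(\tau)&=\mathcal G(\tau,0)\,\mathbf a+\frac{i\kappa}{2}\int_0^\tau d\tau'\,\mathcal G(\tau,\tau')\nabla\rho(\tau') .
\end{aligned}\tag{2.2}
$$

$U$ is the adjoint Wilson line and $\mathcal G$ is the scalar propagator in the target field. The projectile field is $\mathbf a=\nabla(m^2-\nabla^2)^{-1}\rho_p$, with the infrared regulator $m$ introduced as in [7].

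With $\mathcal A=gL^+A^{-a}T^a$, the propagator obeys $\partial_\tau\mathcal G=(\frac{i\kappa}{2}\nabla^2+i\mathcal A)\mathcal G$. All three emission terms are therefore contained in one linear equation for $\Psi=(\boldsymbol\phi,\rho)$:

$$
\partial_\tau\Psi=\Big[\frac{i\kappa}{2}\,h+i\mathcal A\Big]\Psi,\qquad
h=\begin{pmatrix}\nabla^2&\nabla\\0&0\end{pmatrix},\qquad \Psi(0)=(\mathbf a,\rho_p). \tag{2.3}
$$

Both $\Psi(0)$ and $i\mathcal A$ are real. The yield in one event is $dN/d\eta\,d^2\mathbf k=2g^2|\mathbf f|^2/(2\pi)^3$. The $\ell$-gluon spectrum $N_\ell$ is the average of a product of $\ell$ such yields.

The target field is Gaussian and local in $x^+$ [21]:

$$
\langle\mathcal A^a(\tau,\mathbf x)\mathcal A^b(\tau',\mathbf y)\rangle=\delta^{ab}\delta(\tau-\tau')\,\mathcal D(|\mathbf x-\mathbf y|),\qquad
\gamma(\mathbf r)=N_c\,[\mathcal D(0)-\mathcal D(|\mathbf r|)] . \tag{2.4}
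$$

The adjoint dipole is $e^{-\tau\gamma(\mathbf r)}$. We leave $\gamma$ arbitrary; the GBW model is $\gamma=\mathbf r^2$. The projectile is also Gaussian, with $\langle\Psi^a(0,\mathbf x)\otimes\Psi^b(0,\mathbf y)\rangle=\delta^{ab}C(\mathbf x,\mathbf y)$ and any transverse profile.

## 3 Exact target averaging

### 3.1 Any number of gluons

Let $\Psi_j$ solve (2.3) with $\kappa=\kappa_j$, and define

$$
F(\tau)=\big\langle\Psi_1(\mathbf x_1)\otimes\Psi_1^*(\mathbf x_2)\otimes\dots\otimes\Psi_\ell(\mathbf x_{2\ell-1})\otimes\Psi_\ell^*(\mathbf x_{2\ell})\big\rangle . \tag{3.1}
$$

The field in a slice $d\tau$ is independent of all earlier slices. It rotates gluon lines, charge lines and their conjugates in the same way. The average rotation in the slice is $1-\frac{d\tau}{2}\sum_{i,j}T_i\cdot T_j\,\mathcal D(|\mathbf x_i-\mathbf x_j|)$. Since $F$ is a color singlet, $\sum_iT_i^aF=0$ and $\mathcal D(0)$ drops out. Writing $\gamma_{ij}=\gamma(\mathbf x_i-\mathbf x_j)$, we obtain

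$$
\begin{gathered}
\partial_\tau F=(\mathcal K-V)F,\qquad V=-\frac1{N_c}\sum_{i<j}T_i\cdot T_j\,\gamma_{ij},\\
\mathcal K=\sum_{j}\kappa_j\mathcal K_j,\qquad \mathcal K_j=\frac i2\,(h_{2j-1}-h_{2j}).
\end{gathered}\tag{3.2}
$$

This holds for all $\ell$, $N_c$, $\gamma$ and $\kappa_j$.

### 3.2 Two gluons

Label the pairings $(12)(34)$, $(13)(24)$ and $(14)(23)$ by $s$, $t$ and $u$, and set

$$
\Gamma_s=\gamma_{12}+\gamma_{34},\qquad \Gamma_t=\gamma_{13}+\gamma_{24},\qquad \Gamma_u=\gamma_{14}+\gamma_{23},\qquad w=\Gamma_t-\Gamma_u . \tag{3.3}
$$

In the same way, $C_s=C(\mathbf x_1,\mathbf x_2)\,C(\mathbf x_3,\mathbf x_4)$, and similarly for $C_t$ and $C_u$.

We regard $F$ as a color matrix from lines $(34)$ to lines $(12)$ and expand it in projectors, $F=\sum_RF_RP_R$. Let $c_R$ be the Casimir of $R$ divided by $N_c$. The antisymmetric channels are $8_a$, with $c=1$, and $10\equiv10\oplus\overline{10}$, with $c=2$. The symmetric channels are $1$, $8_s$, $27$ and $0$; the last is absent for $N_c=3$.

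Appendix A shows that (3.2) becomes

$$
\partial_\tau F_R=\Big[\mathcal K-\Big(1-\frac{c_R}{2}\Big)\Gamma_s-\frac{c_R}{4}(\Gamma_t+\Gamma_u)\Big]F_R-w\sum_{R'}\pi_{R,R'}F_{R'} . \tag{3.4}
$$

The rates $\pi_{R,R'}$ only connect symmetric channels with antisymmetric ones:

| $R$ | $c_R$ | $\pi_{R,8_a}$ | $\pi_{R,10}$ | $\pi_{8_a,R}$ | $\pi_{10,R}$ |
|---|---|---|---|---|---|
| $1$ | $0$ | $1$ | $0$ | $\frac1D$ | $0$ |
| $8_s$ | $1$ | $\frac14$ | $\frac12$ | $\frac14$ | $\frac1{N_c^2-4}$ |
| $27$ | $2+\frac2{N_c}$ | $\frac1{N_c^2}$ | $\frac{(N_c+1)(N_c-2)}{2N_c^2}$ | $\frac{N_c+3}{4(N_c+1)}$ | $\frac{N_c+3}{4(N_c+2)}$ |
| $0$ | $2-\frac2{N_c}$ | $\frac1{N_c^2}$ | $\frac{(N_c-1)(N_c+2)}{2N_c^2}$ | $\frac{N_c-3}{4(N_c-1)}$ | $\frac{N_c-3}{4(N_c-2)}$ |

The three Wick contractions of the projectile have the color structures $DP_1$, the identity and the exchange of the two indices. The initial condition and the spectrum are thus

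$$
F_R(0)=D\,\delta_{R,1}C_s+C_t\pm C_u,\qquad N_2=D\,\Pi\,[F_1(1)], \tag{3.5}
$$

with the upper sign for symmetric $R$. The linear map $\Pi$ contains no color algebra. It Fourier transforms each line, forms $\mathbf f$ or $\mathbf f^*$ on it according to (2.2), contracts the polarizations and multiplies by $4g^4/(2\pi)^6$.

## 4 Non-eikonal double inclusive gluon production

### 4.1 All orders in the width

Correlations first appear at relative order $1/D$, and at that order (3.4) can be solved completely. For $X=s,t,u$ define the colorless evolution operators

$$
E_X(\tau)=e^{\tau(\mathcal K-\Gamma_X)},\qquad E_{sX}(\tau)=e^{\tau[\mathcal K-(\Gamma_s+\Gamma_X)/2]}, \tag{4.1}
$$

and let $w_t=w$ and $w_u=-w$.

As $N_c\to\infty$, $F_1$ is of order $D$ and the other components are finite. The equations for $F_+=(F_{27}+F_0)/2$ and $F_{10}$ close on each other. Their sum evolves with the potential $\Gamma_t$ and their difference with $\Gamma_u$, so

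$$
F_+=E_tC_t+E_uC_u,\qquad F_{10}=E_tC_t-E_uC_u .
$$

In the octet equations we may use $F_1/D=E_sC_s$. The combinations $Y_{t}=(F_{8_s}+F_{8_a})/2$ and $Y_{u}=(F_{8_s}-F_{8_a})/2$ then obey

$$
\partial_\tau Y_X=\Big[\mathcal K-\frac{\Gamma_s+\Gamma_X}{2}\Big]Y_X-\frac{w_X}{2}\,(E_sC_s+E_XC_X),\qquad Y_X(0)=C_X .
$$

Finally, the singlet equation is $\partial_\tau F_1=(\mathcal K-\Gamma_s)F_1-w_tY_t-w_uY_u$. Integrating these equations in turn gives

$$
F_1(1)=E_s(1)\,(DC_s+C_t+C_u)+B_t+B_u+O(1/D), \tag{4.2}
$$

$$
\begin{aligned}
B_X={}&-\int_0^1d\tau\,E_s(1-\tau)\,w_X\,E_{sX}(\tau)\,C_X\\
&+\frac12\int_0^1d\tau_2\int_0^{\tau_2}d\tau_1\,E_s(1-\tau_2)\,w_X\,E_{sX}(\tau_2-\tau_1)\,w_X\big[E_s(\tau_1)C_s+E_X(\tau_1)C_X\big].
\end{aligned}\tag{4.3}
$$

There is no correction of order $1/N_c$, because $N_c\to-N_c$ merely interchanges the channels $27$ and $0$.

Eqs. (4.2) and (4.3) hold for any dipole and any width, and they include emission inside the target. For the GBW model, the operators (4.1) are given explicitly in Appendix B.

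In the same notation, the AE result of [7] is

$$
F_1^{\rm AE}(1)=E_s(1)(DC_s+C_t+C_u)+E_t(1)\Big(C_t+\frac{C_s+C_u}{D}\Big)+E_u(1)\Big(C_u+\frac{C_s+C_t}{D}\Big). \tag{4.4}
$$

At large $N_c$ the model therefore replaces $B_X$ by $E_X(1)C_X$.

The eikonal limit shows what this replacement does. If the pairs $(13)$ and $(24)$ are far apart, then $\Gamma_s\simeq\Gamma_u\gg1$ and (4.3) does reduce to $E_t(1)C_t$. This region produces the narrow Hanbury Brown–Twiss peak. At $\mathbf x_1=\mathbf x_2$, on the other hand, $w=0$ and $B_X=0$, as unitarity requires, whereas the AE term does not vanish. Integration over momenta with smooth weights forces $\mathbf x_1\simeq\mathbf x_2$ and $\mathbf x_3\simeq\mathbf x_4$, so it probes this second region.

### 4.2 The odd part at finite $N_c$

Complex conjugation of (2.3) only reverses $\kappa$. Hence in every event

$$
\mathbf f(\mathbf k;-\kappa)=\mathbf f(-\mathbf k;\kappa)^* . \tag{4.5}
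$$

This is the symmetry noted within the AE model in [7]. It implies that the part of any $N_\ell$ that is odd in $\mathbf k_j$ is exactly the part that is odd in $\kappa_j$.

Odd two-gluon harmonics come from the part of $N_2$ that is odd in both momenta. For smooth $\gamma$, expanding (3.2) gives

$$
\begin{aligned}
N_2^{\rm odd}=\kappa_1\kappa_2\,D\,\Pi\int_{0<\sigma<\sigma'<1}\Big[e^{-(1-\sigma')V}\big(&\mathcal K_1e^{-(\sigma'-\sigma)V}\mathcal K_2\\
&+\mathcal K_2e^{-(\sigma'-\sigma)V}\mathcal K_1\big)e^{-\sigma V}F(0)\Big]_{R=1}+O(\kappa^4).
\end{aligned}\tag{4.6}
$$

Here $V$ is the $6\times6$ matrix in (3.4), so no path integral remains.

We will also need the fact that the term without color transitions, the first one in (4.2), has no odd harmonics at any width. This term results from averaging each yield over the target separately. Color and translation invariance give

$$
\langle|\mathbf f(\mathbf k)|^2\rangle_T=\int_{\mathbf q}I(\mathbf k,\mathbf q)\,|\rho_p(\mathbf q)|^2
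$$

for some kernel $I$. Isotropy gives $I(-\mathbf k,-\mathbf q)=I(\mathbf k,\mathbf q)$, and $|\rho_p(\mathbf q)|^2$ is even because $\rho_p(\mathbf x)$ is real. The averaged yield is therefore even in $\mathbf k$.

Odd harmonics thus come entirely from the terms that the AE model approximates.

## 5 Odd azimuthal harmonics

### 5.1 The collinear limit

Consider a McLerran–Venugopalan projectile whose charge variance $\mu^2(\mathbf B)$ varies slowly with the impact parameter $\mathbf B$. For $m\ll Q_s$, its field correlator per color is

$$
\mu^2\!\int\!\frac{d^2\mathbf q}{(2\pi)^2}\frac{q^iq^j\,e^{i\mathbf q\cdot\mathbf r}}{(\mathbf q^2+m^2)^2}=\frac{\nu}{2}\,\delta^{ij}+(\text{finite as }m\to0),\qquad \nu=\frac{\mu^2}{4\pi}\ln\frac{Q_s^2}{m^2}. \tag{5.1}
$$

The other entries of $C$ contain no such logarithm. By the *collinear limit* we mean the term of $N_2$ proportional to $\nu^2$, together with the term of $N_1$ proportional to $\nu$. It describes two collinear gluons of the projectile crossing the same target.

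In this limit only $\boldsymbol\phi$ contributes. After the polarization sums, $C_s=\nu^2$ and $C_t=C_u=\nu^2/2$, so

$$
F_R(0)=\nu^2(1+D\delta_{R,1})\ \ \text{for symmetric }R,\qquad F_{8_a}(0)=F_{10}(0)=0. \tag{5.2}
$$

We study the momentum-weighted correlators at fixed $k_1^+$ and $k_2^+$,

$$
V_n=\frac{\int_{\mathbf k_1,\mathbf k_2}|\mathbf k_1|^n|\mathbf k_2|^n\cos(n\Delta\varphi)\,N_2}{\int_{\mathbf k_1}|\mathbf k_1|^nN_1\ \int_{\mathbf k_2}|\mathbf k_2|^nN_1}, \tag{5.3}
$$

which play the role of $v_n^2$. From now on $n$ is odd, and $\gamma=\mathbf r^2$ unless stated otherwise.

### 5.2 Analytical results

Let $\mathbf r_1=\mathbf x_1-\mathbf x_2$ and $\mathbf r_2=\mathbf x_3-\mathbf x_4$, and let $\mathbf b$ be the separation of the centers of the two pairs. With $\Delta_R=1-c_R/4>0$, Eq. (3.4) reads

$$
\begin{aligned}
\partial_\tau F_R={}&\Big[i\nabla_{\mathbf b}\cdot(\kappa_1\nabla_{\mathbf r_1}-\kappa_2\nabla_{\mathbf r_2})-c_R\mathbf b^2-\Delta_R(\mathbf r_1^2+\mathbf r_2^2)\Big]F_R\\
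&+2\,\mathbf r_1\cdot\mathbf r_2\sum_{R'}\pi_{R,R'}F_{R'} .
\end{aligned}\tag{5.4}
$$

**Color histories.** Iterating the last term gives a sum over histories $R_0\to R_1\to\dots\to R_J=1$, with transitions at times $\tau_1<\dots<\tau_J$. Their weights are

$$
W=(1+D\delta_{R_0,1})\prod_{l=1}^J\pi_{R_l,R_{l-1}}\ \ge 0. \tag{5.5}
$$

By (5.2), $R_0$ is symmetric, so $J$ is even. By Sec. 4.2, $J=0$ does not contribute.

Each history defines step functions $c(\tau)$ and $\Delta(\tau)$. To generate the transition vertices, we add $-2\xi(\tau)\,\mathbf r_1\cdot\mathbf r_2$ to the bracket in (5.4) and apply $\prod_l\delta/\delta\xi(\tau_l)$ at $\xi=0$. The sign of each vertex is immaterial since $J$ is even.

**Reduction to Brownian motion.** After Fourier transformation from $\mathbf r_j$ to $\mathbf p_j$, the generator for a fixed history is

$$
-\mathbf v\cdot\nabla_{\mathbf b}-c\,\mathbf b^2+\Delta\,(\nabla_{\mathbf p_1}^2+\nabla_{\mathbf p_2}^2)+2\xi\,\nabla_{\mathbf p_1}\!\cdot\nabla_{\mathbf p_2},\qquad \mathbf v=\kappa_1\mathbf p_1-\kappa_2\mathbf p_2 .
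$$

For $|\xi|<\Delta$ the Feynman–Kac formula applies. The momenta are correlated Brownian motions starting at zero, $\mathbf b(\tau)=\mathbf b_0+\int_0^\tau\mathbf v$, and each trajectory has weight $\exp(-\int_0^1c\,\mathbf b^2)$.

Put $z_j=p_j^x+ip_j^y$, and write $\mathbb E$ for the Brownian average. For $\sigma\le\sigma'$,

$$
\begin{aligned}
\mathbb E\,z_j(\sigma)\bar z_j(\sigma')&=4\beta(\sigma),&\beta(\sigma)&=\int_0^\sigma\Delta\,d\tau,\\
\mathbb E\,z_1(\sigma)\bar z_2(\sigma')=\mathbb E\,z_2(\sigma)\bar z_1(\sigma')&=4\omega(\sigma),&\omega(\sigma)&=\int_0^\sigma\xi\,d\tau,
\end{aligned}\tag{5.6}
$$

and all averages $\mathbb E\,z_iz_j$ vanish. The observable in (5.3) is the real part of $z_1(1)^n\bar z_2(1)^n$.

The initial condition does not depend on $\mathbf b_0$, so the integral over it is Gaussian. Define $A(\sigma,\sigma')=\int_\sigma^{\sigma'}c\,d\tau$ and $A=A(0,1)$. Completing the square,

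$$
\begin{gathered}
\int d^2\mathbf b_0\,e^{-\int c\,\mathbf b^2}=\frac\pi A\exp\Big[-2A\!\int_{\sigma<\sigma'}\!K(\sigma,\sigma')\,\mathbf v(\sigma)\cdot\mathbf v(\sigma')\Big],\\
K(\sigma,\sigma')=\frac{A(0,\sigma)\,A(\sigma',1)}{A^2}.
\end{gathered}\tag{5.7}
$$

**Expansion in the width.** At order $\kappa^{2M}$ there are $n+M$ Wick contractions, so only histories with $J\le n+M$ contribute.

The terms of order $1$, $\kappa_1^2$ and $\kappa_2^2$ are odd under $\mathbf p_2\to-\mathbf p_2$, and hence odd in $\xi$. They vanish because $J$ is even. In the $\kappa_1\kappa_2$ term the factor $1/A$ cancels. Since $0\le K\le\frac14$, this term is finite without any cutoff on $\mathbf b$.

Now use $2\mathbf p_1\cdot\mathbf p_2=z_1\bar z_2+\bar z_1z_2$. The two inserted momenta contract either with each other or with the observable. With $\omega=\omega(1)$, this gives

$$
\begin{aligned}
&\mathbb E\,z_1^n\bar z_2^n\,\big[\mathbf p_1(\sigma)\cdot\mathbf p_2(\sigma')+\mathbf p_2(\sigma)\cdot\mathbf p_1(\sigma')\big]\\
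&\qquad=4^{n+1}n!\,\Big[2\omega^n\omega(\sigma)+n\,\omega^{n-1}\omega(\sigma)\omega(\sigma')+n\,\omega^{n-1}\beta(\sigma)\beta(\sigma')\Big].
\end{aligned}\tag{5.8}
$$

Let $i$ and $j$ be the numbers of transitions before $\sigma$ and before $\sigma'$. The first two terms in the bracket require $J=n+1$, and their functional derivatives are $2\,n!\,i$ and $n!\,i(j-1)$. The third requires $J=n-1$ and gives $n!\,\beta(\sigma)\beta(\sigma')$.

The sum over histories is therefore $2\pi\kappa_1\kappa_2\,4^{n+1}(n!)^2\,\Sigma_n/(n+3)!$, where

$$
\frac{\Sigma_n}{(n+3)!}=\sum_{J=n+1}W\!\int_{\tau_1<\dots<\tau_J}\int_{\sigma<\sigma'}\!K\,i(j+1)\;+\sum_{J=n-1>0}W\!\int_{\tau_1<\dots<\tau_J}\int_{\sigma<\sigma'}\!K\,\beta(\sigma)\beta(\sigma'). \tag{5.9}
$$

To get the numerator of (5.3), we multiply this sum by $D\,(4/Q_s^2)\int_{\mathbf B}\nu^2$. The single inclusive spectrum is proportional to $e^{-\mathbf p^2/4}$ at any width, so each factor in the denominator is $2^n(n/2)!\,D\int_{\mathbf B}\nu$. With the effective area $S_\perp=(\int_{\mathbf B}\nu)^2/\int_{\mathbf B}\nu^2$, we arrive at

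$$
\boxed{\;V_n=\frac{8\pi\,(n!)^2}{(n+3)!\,[(n/2)!]^2}\;\frac{\epsilon_1\epsilon_2}{(N_c^2-1)\,Q_s^2S_\perp}\;\Sigma_n+O(\epsilon^4)\;} \tag{5.10}
$$

Every term of (5.9) is non-negative, and the history that alternates between $1$ and $8_a$ gives a positive term. Thus $\Sigma_n>0$ for every odd $n$ and every $N_c\ge3$: all odd harmonics are present, and all favor the near side.

**Time integrals.** For a target of length $T$ instead of $1$, the right side of (5.9) scales as $T^{n+3}$. Integrating it with $e^{-T}$ produces the factor $(n+3)!$ and makes all interval lengths independent. We also write $A^{-2}=\int_0^\infty dy\,y\,e^{-yA}$.

An interval of length $\lambda$ spent in channel $R_l$ then has weight $e^{-\lambda/g_l}$. We define

$$
g_l=\frac1{1+y\,c_{R_l}},\qquad \chi_l=c_{R_l}g_l,\qquad e_l=\Delta_{R_l}g_l ,
$$

and use $\chi_{\le i}$, $\chi_{\ge j}$ and $e_{\le i}$ for partial sums. The times $\sigma$ and $\sigma'$ split segments $i$ and $j$, which supplies a factor $g_ig_j$. Using $\int_0^\infty\lambda^pe^{-\lambda/g}d\lambda=p!\,g^{p+1}$, we find $\Sigma_n=\int_0^\infty dy\,y\,\mathcal P_n(y)$ with

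$$
\begin{aligned}
\mathcal P_n={}&\sum_{J=n+1}W\prod_{l=0}^Jg_l\sum_{i\le j}i(j+1)\,g_ig_j\,\chi_{\le i}\,\chi_{\ge j}
+\sum_{J=n-1}W\prod_{l=0}^Jg_l\sum_{i\le j}g_ig_j\,M_{ij}\,\chi_{\ge j},\\
M_{ij}={}&\sum_{l\le i}\chi_l\Big[(e_{\le i}+e_l)(e_{\le j}+e_i+e_l)+e_l^2+\sum_{l'\le i}e_{l'}^2\Big].
\end{aligned}\tag{5.11}
$$

Since $\mathcal P_n$ is a rational function, every $\Sigma_n$ consists of rational numbers and logarithms of the $c_R$. Appendix C evaluates the first two. For $N_c=3$,

$$
\begin{aligned}
\Sigma_1&=\frac{16128}{3125}\ln\frac83-\frac{2971}{625}=0.308\ldots,\\
\Sigma_3&=\frac{18459163}{562500}+\frac{135}{4}\ln2-\frac{4279594}{78125}\ln\frac83=2.481\ldots,
\end{aligned}\tag{5.12}
$$

and for $N_c\to\infty$,

$$
\Sigma_1=32\ln2-\frac{328}{15}=0.314\ldots,\qquad \Sigma_3=44\ln2-\frac{6889}{240}=1.794\ldots \tag{5.13}
$$

In QCD, the leading triangular correlator is therefore $V_3=0.221\,\epsilon_1\epsilon_2/(Q_s^2S_\perp)$.

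**Beyond the GBW model.** For $n=1$ the same counting applies to any smooth $\gamma$. The potential of channel $R$ at $\mathbf r_1=\mathbf r_2=0$ is $c_R\gamma(\mathbf b)$. The only term bilinear in $\mathbf r_1$ and $\mathbf r_2$ comes from $w=-r_1^ir_2^j\,\partial_i\partial_j\gamma(\mathbf b)+O(r^4)$.

Going backwards in time, the last transition removes the factor $\mathbf p_1\cdot\mathbf p_2$. The two kinetic insertions then supply $p_1^ip_2^j$, which the first transition removes. After one integration by parts, $\Sigma_1$ in the numerator of (5.3) is replaced by

$$
\frac3{2\pi}\sum_RW_R\!\int_{\tau_1<\sigma<\sigma'<\tau_2}\int_{\mathbf b}
\partial_i\big[e^{-(\tau_2-\sigma')\gamma}\nabla^2\gamma\big]\,e^{-(\sigma'-\sigma)\gamma}\,
\partial_j\big[e^{-(\sigma-\tau_1+c_R\tau_1)\gamma}\partial_i\partial_j\gamma\big], \tag{5.14}
$$

where $W_R=(1+D\delta_{R,1})\,\pi_{8_a,R}$. For $\gamma=\mathbf b^2$ the integral over $\mathbf b$ equals $32\pi K$. This reproduces (5.9) without the Feynman–Kac formula.

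### 5.3 Comparison with earlier results

In the collinear limit, each of the last two terms of (4.4) has weight $(1+3/D)/2$. They correspond to the constant values $c=2$, $\Delta=\frac12$ and $\xi=\mp\frac12$. Then $K=\sigma(1-\sigma')$, and the bracket in (5.8) is $2^{-n}(\sigma+n\sigma\sigma')$. Integrating over $\sigma<\sigma'$, the model of [7, 8] gives (5.10) with

$$
\Sigma_n^{\rm AE}=\Big(1+\frac3D\Big)\frac{(n+3)!}{n!}\,\frac{2n+3}{180\cdot2^n}. \tag{5.15}
$$

| Case | $\Sigma_n$ | $\Sigma_n^{\rm AE}$ | $V_n/V_n^{\rm AE}$ |
|---|---|---|---|
| $n=1$, $N_c=3$ | $0.308$ | $11/24$ | $0.67$ |
| $n=1$, $N_c\to\infty$ | $0.314$ | $1/3$ | $0.94$ |
| $n=3$, $N_c=3$ | $2.481$ | $33/32$ | $2.41$ |
| $n=3$, $N_c\to\infty$ | $1.794$ | $3/4$ | $2.39$ |

The AE model gives the correct sign and the correct dependence on the width and the area. It nevertheless misses more than half of $V_3$. The discrepancy is independent of $Q_s^2S_\perp$ and survives at large $N_c$. Since it goes in opposite directions for $n=1$ and $n=3$, it cannot be absorbed into $S_\perp$ or $L^+$.

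These ratios refer to the weighted correlators (5.3) in the collinear limit. They should not be used to rescale the differential $v_3$ of [8], which also contains terms with fewer collinear logarithms. Those terms are included in (4.2) and (4.6), but we have not evaluated them numerically.

## 6 Conclusions and outlook

We have performed the target average for multigluon production on a nucleus of finite width without factorizing it into dipoles. Eq. (3.2) applies to any number of gluons. For two gluons, (4.2) and (4.3) give the correlated spectrum at leading order in $1/N_c^2$ for any width and any dipole. Eq. (4.6) gives the leading odd part at finite $N_c$.

In the collinear limit and with a GBW target, (5.10) and (5.11) determine the leading term of every weighted odd harmonic exactly in $N_c$. All are positive, so the asymmetry found in [7] is not an artifact of the AE model. That model does, however, misjudge its size by an amount that neither a large area nor a large $N_c$ removes.

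As in [7, 8], the width is the only sub-eikonal effect considered. Transverse field components, the $x^-$ dependence of the target, rapidity evolution and hadronization are not included. A natural next step is to evaluate (4.6) at fixed transverse momenta for RHIC kinematics.

## Appendix A: Color transition rates

The matrix derived here is equivalent to those of [17, 18]. We obtain it from two sum rules.

Define $T=T_1+T_2$, $S=(T_1-T_2)/2$ and $S'=(T_3-T_4)/2$. On singlets,

$$
\begin{gathered}
T_1\cdot T_2=T_3\cdot T_4=\tfrac12T^2-N_c,\\
T_1\cdot T_3=T_2\cdot T_4=-\tfrac14T^2+S\cdot S',\qquad T_1\cdot T_4=T_2\cdot T_3=-\tfrac14T^2-S\cdot S' .
\end{gathered}
$$

Adjoint generators are antisymmetric, so $S\cdot S'$ acts on the matrix $F$ as $F\mapsto-S^aFS^a$.

The operator $S^a$ interchanges the symmetric and antisymmetric subspaces, and each subspace contains any irreducible representation at most once. By Schur's lemma, $S^aP_{R'}S^a$ is thus a combination of projectors. It is real, so $10$ and $\overline{10}$ have equal coefficients. This proves (3.4), with

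$$
\pi_{R,R'}=\frac{{\rm Tr}\,[P_RS^aP_{R'}S^a]}{N_c\,d_R},\qquad d_R\,\pi_{R,R'}=d_{R'}\,\pi_{R',R}, \tag{A.1}
$$

where $d_R$ is the dimension of $R$.

We have $S^2=N_c-T^2/4$, $[T^a,S^b]=if^{abc}S^c$ and $[S^a,S^b]=\frac i4f^{abc}T^c$. These give $S^a[T^2,S^a]=N_c(S^2-T^2/4)$. Tracing $S^2$ and $S^aT^2S^a$ with $P_R$ then yields

$$
\sum_{R'}\pi_{R,R'}=1-\frac{c_R}{4},\qquad \sum_{R'}\pi_{R,R'}\,c_{R'}=1+\frac{c_R}2-\frac{c_R^2}{4}. \tag{A.2}
$$

For symmetric $R$ there are only two unknowns, and the solution is

$$
\pi_{R,8_a}=\Big(1-\frac{c_R}2\Big)^2,\qquad \pi_{R,10}=\frac{c_R(3-c_R)}4 .
$$

The remaining entries of the table follow from (A.1) and the dimensions $d_8=D$, $d_{10}=D(N_c^2-4)/2$ and $d_{27,\,0}=N_c^2(N_c\mp1)(N_c\pm3)/4$.

## Appendix B: Evolution operators in the GBW model

For $\gamma=\mathbf r^2$, each potential in (4.1) is a non-negative quadratic form $\mathbf x^T\Lambda\mathbf x$ in $\mathbf x=(\mathbf x_1,\dots,\mathbf x_4)$.

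The off-diagonal entry of $h$ turns a charge line into a gluon line, with vertex $\pm\frac i2\kappa_j\nabla$. This can happen at most once per line, so the expansion in this entry stops at fourth order.

Between vertices the generator is $\frac i2\nabla^T\alpha\nabla-\mathbf x^T\Lambda\mathbf x$. Here $\alpha={\rm diag}(\kappa_1,-\kappa_1,\kappa_2,-\kappa_2)$, with the entry set to zero for any line that is still a charge. Define the $4\times4$ matrices $\Omega^2=2i\alpha\Lambda$, $Y=\cosh\Omega\tau$ and $Z=\Omega^{-1}\sinh\Omega\tau$. Then

$$
\begin{aligned}
&e^{\tau(\frac i2\nabla^T\alpha\nabla-\mathbf x^T\Lambda\mathbf x)}\,e^{i\mathbf q^T\mathbf x}\\
&\qquad=\frac1{\det Y}\exp\Big[-\mathbf x^T\Lambda ZY^{-1}\mathbf x+i\,\mathbf q^TY^{-1}\mathbf x-\frac i2\,\mathbf q^TY^{-1}Z\alpha\,\mathbf q\Big].
\end{aligned}\tag{B.1}
$$

To verify this, insert the ansatz $\exp(-\mathbf x^TQ\mathbf x+i\mathbf u^T\mathbf x+u_0)$ in the evolution equation. It requires

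$$
\dot Q=\Lambda-2iQ\alpha Q,\qquad \dot{\mathbf u}=-2iQ\alpha\mathbf u,\qquad \dot u_0=-2i\,{\rm Tr}[\alpha Q]-\tfrac i2\mathbf u^T\alpha\mathbf u .
$$

Eq. (B.1) satisfies these conditions because $\dot Z=Y$, $\dot Y=\Omega^2Z$ and $Y\alpha=\alpha Y^T$. The eigenvalues of $\alpha\Lambda$ are real, so $Y$ is invertible.

All intermediate transverse integrals in (4.3) are consequently Gaussian. What remains are the integrals over the projectile momenta, at most four emission times and at most two transition times.

## Appendix C: Evaluation of $\Sigma_1$ and $\Sigma_3$

Let $x=1/(1+y)$, so that $\int_0^\infty dy\,y=\int_0^1dx\,(1-x)/x^3$. Every history ends with $8_a\to1$.

**The case $n=1$.** The histories are $R\to8_a\to1$, so $\Sigma_1=\sum_RW_R\,\Phi(c_R)$. With $g=1/(1+cy)$,

$$
\begin{aligned}
\Phi(c)&=2\int_0^\infty dy\,y\,x^4g\,(cg+x)\\
&=\frac{2(c+2)}{(c-1)^5}\Big[c^3\ln c-\frac{11}6c^3+3c^2-\frac32c+\frac13\Big]-\frac3{2(c-1)} .
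\end{aligned}\tag{C.1}
$$

In particular, $\Phi(0)=\frac16$, $\Phi(1)=\frac15$ and $\Phi(2)=64\ln2-\frac{265}6$.

For $N_c=3$ the weights are $W_R=\frac98,\frac14,\frac38$ at $c=0,1,\frac83$. For $N_c\to\infty$ they are $1,\frac14,\frac12$ at $c=0,1,2$. This gives the values of $\Sigma_1$ in (5.12) and (5.13).

**The case $n=3$.** According to (5.11), a history $R_0\to R_1\to R_2\to8_a\to1$ contributes

$$
Wg_0g_1g_2\,x\,\Big\{(\chi_0+\chi_1)\big[2g_1^2(\chi_1+\chi_2+x)+3g_1g_2(\chi_2+x)+4g_1x^2+H\big]+\chi_2H+12x^4\Big\}, \tag{C.2}
$$

where $H=6g_2^2(\chi_2+x)+8g_2x^2+12x^3$. A history $R\to8_a\to1$ contributes

$$
\begin{aligned}
W_R\,gx\,\Big\{&8c\Delta^2g^4(cg^2+gx+x^2)+\big(\tfrac32c\Delta+6c\Delta^2\big)g^3x^3\\
&+\big(\tfrac92c\Delta+2\Delta^2\big)g^2x^4+\big(\tfrac{27}{16}c+\tfrac{15}4\Delta\big)gx^5+\tfrac92x^6\Big\},
\end{aligned}\tag{C.3}
$$

where $c$, $\Delta$ and $g$ refer to $R$.

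For $c=2$ we have $g=x\zeta$, with $\zeta=1/(2-x)$. For $c=\frac83$ we have $g=x\theta$, with $\theta=3/(8-5x)$. Summing over histories at $N_c\to\infty$,

$$
\begin{aligned}
\mathcal P_3={}&2x^5+\tfrac{15}4x^6+\tfrac{41}4x^7+\tfrac{161}{16}x^8\\
&+x^8\big(\tfrac{41}8\zeta+\tfrac{67}8\zeta^2+12\zeta^3+\tfrac{55}4\zeta^4+11\zeta^5+10\zeta^6+20\zeta^7\big).
\end{aligned}\tag{C.4}
$$

The first line integrates to $\frac{449}{480}$ and the second to $44\ln2-\frac{14227}{480}$. Their sum is the value in (5.13).

For $N_c=3$ there are thirteen histories of type (C.2) and three of type (C.3). We separate mixed products with the identity $2\zeta\theta=5\theta-3\zeta$ and find

$$
\begin{aligned}
\mathcal P_3={}&\tfrac{27}{32}x^4+\tfrac{267}{64}x^5+\tfrac{301}{32}x^6+\tfrac{421}{32}x^7+\tfrac{161}{16}x^8\\
&-x^8\big(\tfrac{385}{64}\zeta+\tfrac{105}{64}\zeta^2+\tfrac5{32}\zeta^3\big)\\
&+x^5\big(\tfrac9{32}\theta+\tfrac34\theta^2\big)+x^6\big(\tfrac{33}{64}\theta+\tfrac{11}8\theta^2\big)
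+x^7\big(3\theta+\tfrac{305}{64}\theta^2+\tfrac{53}{32}\theta^3+\tfrac32\theta^4+2\theta^5\big)\\
&+x^8\big(\tfrac{1125}{64}\theta+\tfrac{6133}{576}\theta^2+\tfrac{7345}{576}\theta^3+\tfrac{1871}{288}\theta^4+\tfrac{235}{36}\theta^5+\tfrac{68}9\theta^6+\tfrac{64}{27}\theta^7\big).
\end{aligned}\tag{C.5}
$$

With $x$, $1/\zeta$ or $1/\theta$ as the integration variable, each integrand is a Laurent polynomial. The first line, the second line and the last two lines together give, respectively,

$$
\frac{419}{256},\qquad \frac{135}4\ln2-\frac{18077}{768},\qquad \frac{492455983}{9000000}-\frac{4279594}{78125}\ln\frac83 .
$$

Their sum is the value in (5.12).

The first line of (C.5) collects the histories that visit only singlets and octets. All other histories are non-negative, so this line alone proves $\Sigma_3\ge\frac{419}{256}>\frac32\,\Sigma_3^{\rm AE}$.
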